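\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ho}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\g}[2]{\operatorname{GL}_{#1}(#2)}
\newcommand{\OF}{\mathcal{O}_F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}
\title{Gauss sums and level zero typical representations for $\g{n}{F}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $F$ be a non-Archimedean local field. We give a short proof of
  Nadimpalli's classification of the typical representations of
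  $\g{n}{\OF}$ for a level zero Bernstein component of $\g{n}{F}$,
  together with his multiplicity formula. The proof rests on the
  non-vanishing of one Gauss sum. It treats all $n$, all $F$ and all
  level zero components at once, and uses no earlier result on the
  uniqueness of typical representations.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of any characteristic, and
put $G=\g{n}{F}$ and $K=\g{n}{\OF}$. Each irreducible smooth complex
representation of $G$ belongs to exactly one Bernstein component. An
irreducible smooth representation of $K$ is {\bf typical} for a
component $s$ if all the irreducible representations of $G$ which
contain it belong to $s$. If $(J_s,\lambda_s)$ is a Bushnell--Kutzko
type for $s$ with $J_s\subset K$, then the constituents of
$\ind_{J_s}^K\lambda_s$ have this property. The problem is to decide
whether they are the only ones.

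Henniart \cite{Henniart} determined the typical representations for
$n=2$, and Pa\v{s}k\={u}nas \cite{Paskunas} did so for the cuspidal
components and all $n$. For level zero components, whose types are
recalled in Section \ref{section_level_zero}, the answer is due to
Nadimpalli \cite{Nadimpalli}.

\begin{theorem}[Nadimpalli]\label{theorem_intro}
  If $s$ has level zero, then every representation of $K$ which is
  typical for $s$ is contained in $\ind_{J_s}^K\lambda_s$.
\end{theorem}

The proof in \cite{Nadimpalli} starts from the theorem of
Pa\v{s}k\={u}nas and runs by induction on $n$ and on a congruence
level. It uses Clifford theory to decompose the successive layers of
an induced representation, and then places each piece in a second
Bernstein component. The principal series needs a separate argument,
with Bernstein--Zelevinsky derivatives and Casselman's description of
the restriction from $\g{2}{F}$ to $\g{2}{\OF}$. We know of no other
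proof. Latham's theorem \cite{Latham} for general reductive groups
concerns cuspidal components, and the work of Mondal and Nadimpalli
\cite{MN} on classical groups takes the result for $\g{n}{F}$ as an
input.

Here we prove Theorem \ref{theorem_intro}, in the precise form of
\cite[Theorem 3.2 and Corollary 3.3]{Nadimpalli}, without any of these
steps. Let $\psi$ be a non-trivial additive character of the residue
field, and let $\Gamma$ be typical for $s$. For a lattice
$L\subset F^n$, let $\Gamma_L$ be the subspace of $\Gamma$ fixed by
the elements of $K$ which preserve $L$ and act trivially on
$L/\varpi_FL$. A Gauss sum computation shows that integrating
$\psi(\tr g)\Gamma(g)$ over the stabilizer of $L$ in $K$ gives a
non-zero multiple of the projection onto $\Gamma_L$. Since
$\psi(\tr g)$ does not depend on $L$, it follows that $\Gamma_L$ can
only grow as $L$ moves towards $\OF^n$. The spaces $\Gamma_L$ span
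$\Gamma$, so $\Gamma$ is trivial on the first congruence subgroup, and
the theorem follows.

The Gauss sums in question were evaluated by Kondo \cite{Kondo}. The
part of his result which we need, Lemma \ref{lemma_gauss}, is reproved
below by standard Fourier arguments (compare \cite{Macdonald, BrKa}).
The groups $K\cap xKx^{-1}$, $x\in G$, are also central to the study
of typical representations in \cite{Paskunas, Latham}, and the idea of
varying a point of the building appears in \cite{Latham, LN}.
Elements of the depth zero Bernstein centre arising from epsilon
factors, closely related to our operators, are studied by Chen
\cite{Chen}. What we believe to be new is the use of Gauss sums to
classify typical representations, that is, the argument of Section
\ref{section_proof}.

\section{Preliminaries}

\subsection{Basic notation}
We write $\OF$ for the ring of integers of $F$, $\varpi_F$ for a
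uniformizer and $k_F$ for the residue field. We fix a non-trivial
character $\psi$ of the additive group of $k_F$, and regard it also as
a character of $\OF$. Representations are smooth and complex. Induced
representations are spaces of functions on which the group acts by
right translation, and $i_P^G$ is normalized parabolic induction.

Put $K_d(m)=1+\varpi_F^m\operatorname{Mat}_d(\OF)$ for $d,m\geq 1$,
and $K(m)=K_n(m)$. An ordered partition $I=(n_1,\dots,n_r)$ of $n$
determines the block upper triangular parabolic subgroup $P_I=M_IU_I$
of $G$, with block diagonal Levi factor $M_I$. The corresponding
subgroups of $K/K(1)=\g{n}{k_F}$ are $P_I(k_F)$, $M_I(k_F)$ and
$U_I(k_F)$. We set $P_I(m)=(P_I\cap K)K(m)$.

The Haar measure on $G$ is normalized by $\vol K(1)=1$. Let
$\mathcal{H}(G)$ be the convolution algebra of locally constant
compactly supported functions on $G$. It acts on a representation
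$\pi$ of $G$ by $\pi(f)=\int_Gf(g)\pi(g)\,dg$.

\subsection{Bernstein components and typical representations}
Let $\sigma_I=\sigma_1\boxtimes\dots\boxtimes\sigma_r$ be an
irreducible supercuspidal representation of $M_I$, and let
$s=[M_I,\sigma_I]$ be its inertial class. We write $\mathcal{A}_n(s)$
for the set of isomorphism classes of irreducible subquotients of the
finite length representations $i_{P_I}^G(\sigma_I\otimes\chi)$, where
$\chi$ runs over the unramified characters of $M_I$. As $s$ varies,
these sets partition the irreducible representations of $G$ (see
\cite[Chapter VI]{Renard}).

\begin{definition}
  Let $\Gamma$ be an irreducible representation of $K$. It is {\bf
    typical} for $s$ if every irreducible representation of $G$
  containing $\Gamma$ lies in $\mathcal{A}_n(s)$. It is {\bf atypical}
  if it is contained in irreducible representations of $G$ from two
  different components.
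\end{definition}

Every $\Gamma$ is contained in at least one irreducible representation
of $G$, namely any irreducible quotient of the finitely generated
representation c-$\ind_K^G\Gamma$.

We use the separation lemma \cite[Proposition 2.20]{BZ}: \emph{if
  $f\in\mathcal{H}(G)$ and $\pi(f)=0$ for every irreducible
  representation $\pi$ of $G$, then $f=0$.} This is a general fact
about second countable unimodular locally profinite groups.

\begin{lemma}\label{lemma_restriction}
  Let $\Gamma$ be an irreducible representation of $K$, and let
  $f\in\mathcal{H}(G)$. If $\pi(f)=0$ for every irreducible
  representation $\pi$ of $G$ containing $\Gamma$, then
  $$\int_Kf(g)\Gamma(g)\,dg=0.$$
\end{lemma}

\begin{proof}
  Let $e\in\mathcal{H}(G)$ be the idempotent, supported on $K$, which
  acts on every representation of $K$ as the projection onto the
  $\Gamma$-isotypic part. For each irreducible $\pi$, either
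  $\pi(e)=0$ or $\pi(f)=0$. Hence $e*f=0$ by the separation lemma. As
  $e$ is supported on $K$, we have $e*(f|_K)=(e*f)|_K=0$. Now apply
  $\Gamma$, on which $e$ acts as the identity.
\end{proof}

\section{Level zero Bernstein components}\label{section_level_zero}

\begin{definition}
  The component $s=[M_I,\sigma_I]$ has {\bf level zero} if
  $\tau_i:=\sigma_i^{K_{n_i}(1)}$ is non-zero for every $i$.
\end{definition}

From now on $s$ is such a component; the case $r=1$ is allowed. We
recall the standard description of its type \cite{BK93, BK99, Morris}.
Each $\tau_i$ is an irreducible cuspidal representation of
$\g{n_i}{k_F}$. Inflate $\tau_I=\tau_1\boxtimes\dots\boxtimes\tau_r$
along $P_I(1)\to P_I(k_F)\to M_I(k_F)$. Then
$(J_s,\lambda_s)=(P_I(1),\tau_I)$ is a type for $s$: for an
irreducible representation $\pi$ of $G$,
\begin{equation}\label{equation_type}
  \pi\in\mathcal{A}_n(s)\iff\ho_{P_I(1)}(\tau_I,\pi)\neq 0.
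\end{equation}

For $m\geq 1$ and $\chi$ unramified, the Iwasawa decomposition
$G=P_IK$ gives
\begin{equation}\label{equation_inclusions}
  \ind_{P_I(1)}^K\tau_I\ \subset\ \ind_{P_I(m)}^K\tau_I\ \subset\
  \ind_{P_I\cap K}^K\sigma_I\ \simeq\
  \res_Ki_{P_I}^G(\sigma_I\otimes\chi).
\end{equation}
Since $K(1)$ is normal in $K$, a $K(1)$-fixed function in
$\ind_{P_I\cap K}^K\sigma_I$ is also left $K(1)$-invariant, and so
takes its values in $\sigma_I^{M_I\cap K(1)}=\tau_I$. Therefore
\begin{equation}\label{equation_invariants}
  \bigl(i_{P_I}^G(\sigma_I\otimes\chi)\bigr)^{K(1)}
  =\ind_{P_I(1)}^K\tau_I.
\end{equation}
Representations of $K$ are semisimple, so \eqref{equation_type} and
\eqref{equation_invariants} give
\begin{equation}\label{equation_embedding}
  0\neq\pi^{K(1)}\hookrightarrow\ind_{P_I(1)}^K\tau_I
  \qquad\text{for all }\pi\in\mathcal{A}_n(s).
\end{equation}
As in \cite{Nadimpalli}, write
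$$\ind_{P_I(m)}^K\tau_I=\ind_{P_I(1)}^K\tau_I\oplus U_m(\tau_I).$$
By \eqref{equation_inclusions} and \eqref{equation_invariants} we have
$U_m(\tau_I)^{K(1)}=0$.

\begin{theorem}[Main]\label{theorem_main}
  Every typical representation for $s$ is trivial on $K(1)$. For all
  $m\geq 1$, every irreducible subrepresentation of $U_m(\tau_I)$ is
  atypical.
\end{theorem}

The classification, and with it Theorem \ref{theorem_intro}, is a
direct consequence.

\begin{corollary}\label{corollary_main}
  An irreducible representation $\Gamma$ of $K$ is typical for $s$ if
  and only if it is contained in $\ind_{P_I(1)}^K\tau_I$. In that case
  $$\dim\ho_K(\Gamma,\ind_{P_I(1)}^K\tau_I)
  =\dim\ho_K(\Gamma,i_{P_I}^G\sigma_I).$$
\end{corollary}

\begin{proof}
  A typical $\Gamma$ is contained in some $\pi\in\mathcal{A}_n(s)$,
  and it is trivial on $K(1)$ by the theorem. So it is contained in
  $\ind_{P_I(1)}^K\tau_I$ by \eqref{equation_embedding}, and the two
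  multiplicities agree by \eqref{equation_invariants}. Conversely, a
  constituent of $\ind_{P_I(1)}^K\tau_I$ contains $\tau_I$ by
  Frobenius reciprocity, and is typical by \eqref{equation_type}.
\end{proof}

\subsection{The Gauss sum of a component}
For a representation $\rho$ of $\g{d}{k_F}$, put
$$S(\rho)=\sum_{g\in\g{d}{k_F}}\psi(\tr g)\rho(g).$$
This operator commutes with $\g{d}{k_F}$, so it is a scalar when
$\rho$ is irreducible.

\begin{lemma}[Kondo]\label{lemma_gauss}
  Regard $R=\ind_{P_I(1)}^K\tau_I$ as a representation of
  $\g{n}{k_F}$. Then $S(R)$ is multiplication by a non-zero scalar
  $\gamma$.
\end{lemma}

\begin{proof}
  Write $U_I(k_F)=1+\mathfrak{u}$, and let $g\in\g{n}{k_F}$. The
  linear form $Y\mapsto\tr(Yg)$ vanishes on $\mathfrak{u}$ exactly
  when $g\in P_I(k_F)$. Hence
  $$\sum_{u\in U_I(k_F)}\psi(\tr(ug))
  =\psi(\tr g)\sum_{Y\in\mathfrak{u}}\psi(\tr(Yg))=0
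  \qquad\text{for }g\notin P_I(k_F).$$
  A function $\phi\in R$ is constant on each coset $U_I(k_F)g$, so
  $$(S(R)\phi)(1)=\sum_{g\in\g{n}{k_F}}\psi(\tr g)\phi(g)
  =\sum_{p\in P_I(k_F)}\psi(\tr p)\tau_I(p)\phi(1)=\gamma\,\phi(1),$$
  where $\gamma=|U_I(k_F)|\prod_{i=1}^rS(\tau_i)$. Applying this to
  the translates of $\phi$ gives $S(R)\phi=\gamma\phi$.

  It remains to see that $S(\rho)\neq 0$ for an irreducible cuspidal
  representation $\rho$ of $\g{d}{k_F}$. For $d=1$ this is a classical
  Gauss sum, equal to $-1$ if $\rho$ is trivial and of absolute value
  $|k_F|^{1/2}$ otherwise. Let $d\geq 2$. The Fourier transform on
  $\operatorname{Mat}_d(k_F)$ is injective, so there is a matrix $X$
  for which
  $$A=\sum_{g\in\g{d}{k_F}}\psi(\tr(Xg))\rho(g)\neq 0.$$
  Suppose that $\ker X$ contains a line, and let $N$ be the unipotent
  radical of the stabilizer of that line. For $u\in N$ we have $Xu=X$,
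  and hence $\rho(u)A=A$. This is impossible, since $\rho^N=0$ by
  cuspidality. So $X$ is invertible, and $S(\rho)=\rho(X)A\neq 0$.
\end{proof}

\section{Proof of the main theorem}\label{section_proof}

For an $\OF$-lattice $L$ in $F^n$, let $K_L$ be its stabilizer in $G$,
and let $K_L(1)$ be the kernel of the action of $K_L$ on
$L/\varpi_FL$. These groups do not change when $L$ is scaled, and for
$L_0=\OF^n$ they are $K$ and $K(1)$. If $g\in K_L$, then $\tr g$ lies
in $\OF$ and reduces to the trace of $g$ on $L/\varpi_FL$. Thus
\begin{equation}\label{equation_trace}
  \psi(\tr(ug))=\psi(\tr g)\qquad\text{for }u\in K_L(1),\ g\in K_L.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
  Let $\Gamma$ be typical for $s$, and put
  $\Gamma_L=\Gamma^{K\cap K_L(1)}$.

  \medskip\noindent\emph{Step 1: the space $\Gamma_L$ is the image of
    the operator}
  $$T_L=\int_{K\cap K_L}\psi(\tr g)\,\Gamma(g)\,dg.$$
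  With $\gamma$ as in Lemma \ref{lemma_gauss}, consider the function
  $$f_L=(\psi\circ\tr)\,\mathbf{1}_{K_L}-\gamma\,\mathbf{1}_{K_L(1)}
  \in\mathcal{H}(G).$$
  Let $\pi\in\mathcal{A}_n(s)$. The operator $\pi(f_{L_0})$ is the
  projection onto $\pi^{K(1)}$ followed by $S(\pi^{K(1)})-\gamma$, so
  it is zero by \eqref{equation_embedding} and Lemma
  \ref{lemma_gauss}. Writing $L=xL_0$ with $x\in G$, we get
  $\pi(f_L)=\pi(x)\pi(f_{L_0})\pi(x)^{-1}=0$. Since $\Gamma$ is
  typical, Lemma \ref{lemma_restriction} applies to $f_L$ and gives
  $$T_L=\gamma\int_{K\cap K_L(1)}\Gamma(g)\,dg.$$
  As $\gamma\neq 0$, this is a non-zero multiple of the projection
  onto $\Gamma_L$.

  \medskip\noindent\emph{Step 2: we have
    $\Gamma_L\subset\Gamma^{K(1)}$ for every $L$.}
  Scale $L$ so that $L\subset L_0$, and put
  $L'=L_0\cap\varpi_F^{-1}L$. Then
  $$K\cap K_{L'}(1)\ \subset\ K\cap K_L\ \subset\ K_{L'}.$$
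  The first inclusion holds because $\varpi_FL'\subset L\subset L'$,
  and the second because an element preserving $L_0$ and $L$ preserves
  $L'$. Let $u\in K\cap K_{L'}(1)$. By these inclusions and
  \eqref{equation_trace} for $L'$, the substitution $g\mapsto ug$
  preserves both the group $K\cap K_L$ and the function $\psi(\tr g)$
  on it. Hence $\Gamma(u)T_L=T_L$, and Step 1 gives
  $\Gamma_L\subset\Gamma_{L'}$. Repeating this $j$ times replaces $L$
  by $L_0\cap\varpi_F^{-j}L$, which equals $L_0$ for large $j$. So
  $\Gamma_L\subset\Gamma_{L_0}=\Gamma^{K(1)}$.

  \medskip\noindent\emph{Step 3: conclusion.}
  Choose an irreducible representation $\pi$ of $G$ containing
  $\Gamma$, and a $K$-equivariant surjection $\pi\to\Gamma$. We have
  $\pi\in\mathcal{A}_n(s)$, so $\pi^{K(1)}\neq 0$ by
  \eqref{equation_embedding}. By irreducibility, $\pi$ is the sum of
  the $G$-translates of $\pi^{K(1)}$, which are the spaces
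  $\pi^{K_L(1)}$. The surjection maps $\pi^{K_L(1)}$ into $\Gamma_L$.
  Therefore $\Gamma=\sum_L\Gamma_L$, and $\Gamma$ is trivial on $K(1)$
  by Step 2.

  Finally, an irreducible subrepresentation of $U_m(\tau_I)$ is
  contained in a member of $\mathcal{A}_n(s)$, by
  \eqref{equation_inclusions}. It is non-trivial on $K(1)$, so it is
  not typical for $s$. Hence it is also contained in an irreducible
  representation outside $\mathcal{A}_n(s)$, and is atypical.
\end{proof}

\begin{remark}
  Unlike the proof in \cite{Nadimpalli}, this argument does not
  construct the second component, but it does show that a Gauss sum
  detects it. Let $\Gamma$ be an irreducible representation of $K$
  which is contained in a member of $\mathcal{A}_n(s)$ and is
  non-trivial on $K(1)$. If $f_{L_0}$ annihilated every irreducible
  representation containing $\Gamma$, then Steps 1--3 would apply to
  $\Gamma$ and give a contradiction. So $\Gamma$ is contained in an
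  irreducible $\pi'$ with $(\pi')^{K(1)}\neq 0$ and
  $S((\pi')^{K(1)})\neq\gamma$.
\end{remark}

\end{document}
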